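# Stable commutator length on big mapping class groups: a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field, Patel and Rasmussen gave a sufficient condition for a big mapping class group to have continuous stable commutator length and open commutator subgroup. We give a necessary and sufficient condition: every end with finite orbit must be an attracting fixed point of some homeomorphism. The criterion is valid for all surfaces with locally coarsely bounded mapping class group and for all stable surfaces. As applications, the mapping class group of Jacob's ladder has abelianization $(\mathbb Z/2)^2$, which answers a question of Palmer and Wu, and the mapping class group of the Loch Ness monster has nontrivial quasimorphisms.

## 1. Introduction

Let $S$ be a connected orientable surface of infinite type without boundary. Let $E$ be its space of ends and $G=\mathrm{Map}(S)$. We write $H_1(G)=G/[G,G]$ and $\mathfrak c=2^{\aleph_0}$.

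### Previous results

Field, Patel and Rasmussen [FPR, Theorem 1.1] proved that scl is continuous on $[G,G]$, and that $[G,G]$ is open and closed, under two hypotheses:

- $G$ is locally coarsely bounded (locally CB);
- every class of maximal ends is infinite, apart from finitely many punctures.

Malestein and Tao [MT] independently proved that $G$ is uniformly perfect when $S$ is uniformly self-similar.

Bestvina, Domat and Rafi [BDR] later proved that, for stable $S$, the group $G$ has automatic continuity exactly when every end is telescoping. Automatic continuity implies the conclusions of [FPR] by general arguments, so I regard these surfaces as known cases too. Neither [FPR] nor [BDR] gives these conclusions for any infinite-type surface with countably many ends.

In the other direction, $H_1(G)$ is uncountable for the Loch Ness monster (Dickmann–Domat [Do]), for the flute surface [MT], and for a class of finite-genus surfaces including those with $E\cong\omega^{\beta+1}+1$ (Palmer–Wu [PW]). In the introduction of [PW], Palmer and Wu ask whether the homology of $G$ is uncountable in every positive degree whenever $E$ is countable. They also observe that Domat's classes vanish in $H_1(\mathrm{PMap}(S))$ when the number of nonplanar ends is finite and at least two.

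Horbez, Qing and Rafi [HQR] constructed nontrivial quasimorphisms on $G$ when $S$ contains a nondisplaceable subsurface of finite type.

### New results

A **cap** is a connected subsurface $U$, closed in $S$, whose boundary is one circle. It is a cap *around* $x\in E$ if $x$ belongs to its set of ends $E(U)$.

**Definition.** An end $x$ is a **sink** if there are a cap $U$ around $x$ and an orientation-preserving homeomorphism $t$ of $S$ such that $tU\subset\operatorname{int}U$ and the caps $t^nU$, $n\ge0$, form a neighbourhood basis of $x$.

Punctures are sinks, and so are both ends of Jacob's ladder. The end of the Loch Ness monster is not.

We use two notions of Mann and Rafi [MR]. An end $x$ is **maximal** if $\overline{Gx}$ is a minimal nonempty closed invariant subset of $E$. This agrees with their definition, because $x\preccurlyeq y$ in their preorder exactly when $y\in\overline{Gx}$. In particular, ends with finite orbit are maximal. An end $x$ is **stable** if it has a clopen neighbourhood $A\subset E$ such that every neighbourhood of $x$ contains a clopen copy of $A$. A surface is stable if all its ends are.

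The first two theorems need no assumption of stability or coarse boundedness.

**Theorem A.** *Suppose every maximal end of $S$ is a sink. Then $[G,G]$ contains an open subgroup of $G$ on which commutator length is bounded. Consequently $[G,G]$ is open and closed, $H_1(G)$ is countable, every homogeneous quasimorphism on $G$ is continuous, and scl is continuous on $[G,G]$.*

**Theorem B.** *Suppose some end of $S$ with finite orbit is not a sink. Then:*

1. *scl is unbounded on every nonempty relatively open subset of $[G,G]$, and $G$ has discontinuous homogeneous quasimorphisms;*
2. *$[G,G]$ is not closed, and $H_1(G)$ contains $\bigoplus_{\mathfrak c}\mathbb Q$;*
3. *the space of homogeneous quasimorphisms on $G$ modulo homomorphisms has dimension $2^{\mathfrak c}$.*

The two theorems cover every surface satisfying the following hypothesis:

$$(*)\qquad\text{every maximal end with infinite orbit is stable.}$$

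Hypothesis $(*)$ holds for all stable surfaces. It holds vacuously when $E$ is countable, since an infinite minimal set has no isolated points. It also holds whenever $G$ is locally CB: by [MR, Theorem 5.7], quoted in [FPR], every maximal end then has a neighbourhood that can be mapped into any other neighbourhood of that end.

**Theorem C.** *If $S$ satisfies $(*)$, the following are equivalent.*

1. *Every end with finite orbit is a sink.*
2. *scl is continuous on $[G,G]$.*
3. *scl is continuous at some point of $[G,G]$.*
4. *$[G,G]$ is open.*
5. *$[G,G]$ is closed.*
6. *$H_1(G)$ is countable.*
7. *Every homogeneous quasimorphism on $G$ is continuous.*

The main theorem of [FPR] is the implication (1)⇒(2),(4),(5) in the special case where $G$ is locally CB and every end with finite orbit is a puncture.

**Corollary D.** *Let $S$ have exactly $n$ ends, all nonplanar, with $2\le n<\infty$. Then*
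$$H_1(\mathrm{PMap}(S))\cong\mathbb Z^{n-1},\qquad H_1(\mathrm{Map}(S))\cong\begin{cases}(\mathbb Z/2)^2&n=2,\\ \mathbb Z/2&n\ge3.\end{cases}$$

This answers the question of Palmer and Wu negatively. These groups do not have automatic continuity [Di].

**Corollary E.** *Let $S$ have finite genus and $E\cong\omega^\alpha n+1$, where $\alpha\geq1$ is a countable ordinal. The conditions of Theorem C hold if and only if $\alpha$ is a successor and $n\ge2$.*

**Corollary F.** *The mapping class groups of the Loch Ness monster and of the flute surface contain elements of positive scl. As discrete groups, they have infinite-dimensional second bounded cohomology.*

These two surfaces have no nondisplaceable subsurface of finite type. As far as I know, no nontrivial quasimorphism on either group was previously known.

**What is not proved.** I do not settle the case where $(*)$ fails and all ends with finite orbit are sinks. Also, the bound on commutator length in Theorem A depends on $S$, whereas [FPR] obtain the bound $2$ for their surfaces.

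**Methods.** The usual way to write $f$ as a commutator, due to Anderson and used in [FPR], multiplies infinitely many conjugates of $f$ with disjoint supports. Near an end of Jacob's ladder there is no room to do this. The main new idea is to multiply *overlapping* conjugates, in an order given by an irrational rotation (Lemma 3.1). Theorem B builds on Domat's use of a sequence of quasimorphisms with uniformly bounded defects, and on the Dickmann–Domat device of adding a puncture [Do].

## 2. Conventions

Homeomorphisms of surfaces preserve orientation. Homeomorphisms between sets of ends preserve the distinction between planar and nonplanar ends. A homeomorphism is *supported in* a subsurface if it is the identity outside its interior. We put $[a,b]=aba^{-1}b^{-1}$.

The caps around an end form a neighbourhood basis of it. If $V\subset\operatorname{int}U$ are caps, the **shell** $U-V$ is $U\setminus\operatorname{int}V$.

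We use the classification of surfaces [Ri] in the following standard form. Suppose two connected oriented surfaces with compact boundary have the same genus, the same number of boundary circles and homeomorphic end spaces. Then they are homeomorphic. The homeomorphism can be chosen to induce any given homeomorphism of end spaces and any given orientation-preserving homeomorphism of boundaries.

For such a surface $X$, let $[X]$ be the homeomorphism type obtained by gluing discs to $\partial X$. Types form a commutative monoid under connected sum, written $+$. Gluing two surfaces along one boundary circle adds their types. This monoid is not cancellative.

For a compact essential subsurface $K$, let $\mathcal V_K\le G$ consist of the classes of homeomorphisms fixing $K$ pointwise. These open subgroups form a neighbourhood basis of the identity.

We write $D(\phi)$ for the defect of a quasimorphism. Homogenization at most doubles the defect. We use two results of Bavard [Ba]. For homogeneous $\phi$ we have $D(\phi)=\sup_{a,b}|\phi([a,b])|$. For $g\in[G,G]$ we have
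$$\operatorname{scl}(g)=\sup_\phi\frac{|\phi(g)|}{2D(\phi)},$$
where $\phi$ runs over homogeneous quasimorphisms of positive defect, and the supremum is $0$ if there are none.

## 3. Sinks and commutators

Fix a sink $x$, with $t$ and $U$ as in the definition. Put $U_n=t^nU$ and $L(a,b)=U_a-U_b$ for $0\le a<b$. If $p=[L(0,1)]$, then $[L(a,b)]=(b-a)p$.

Call a homeomorphism **sparse** if it is supported in $\bigcup_{m\ge1}L(a_m,b_m)$ for some integers
$$0\le a_1<b_1<a_2<b_2<\cdots\qquad\text{with}\qquad a_{m+1}>5b_m^2 .$$
Such a homeomorphism preserves each $L(a_m,b_m)$.

**Lemma 3.1.** *Every sparse homeomorphism $f$ is a commutator $[g,tv]$, where $g$ and $v$ are homeomorphisms supported in $U$.*

*Proof.* Let $\theta=\sqrt2-1$, and let $\tau_k\in[0,1)$ be the fractional part of $k\theta$. If $j\geq1$ and $l$ is the integer nearest to $j\sqrt2$, then
$$|j\sqrt2-l|=\frac{|2j^2-l^2|}{j\sqrt2+l}\ge\frac1{4j}.$$
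Therefore
$$|\tau_k-\tau_{k'}|\ge\frac1{4|k-k'|}\qquad(k\ne k').\tag{1}$$

For $k\in\mathbb N=\{0,1,\dots\}$ put $F_k=t^kft^{-k}$. It is supported in $\bigcup_mL(a_m+k,b_m+k)$. For finite $I\subset\mathbb N$, let $P_I$ be the product of the $F_k$, $k\in I$, written from left to right in increasing order of $\tau_k$. We first extend this definition to infinite $I$.

For $z\in S$, let $\operatorname{ht}(z)$ be the least $n\ge0$ with $z\notin\operatorname{int}U_n$. Interior points of $L(a,b)$ have height in $(a,b]$.

**Claim.** *Fix $m$ and put $b=b_m$. Suppose $\operatorname{ht}(z_0)\le b$ and*
$$z_i=F_{k_i}^{\pm1}(z_{i-1})\ne z_{i-1}\qquad(1\le i\le N),$$
*where $\tau_{k_1},\dots,\tau_{k_N}$ is strictly monotone. Then $k_i\le\operatorname{ht}(z_i)\le5b^2$ for $1\le i\le N$.*

We use induction on $N$, so we may assume that $\operatorname{ht}(z_i)\le5b^2<a_{m+1}$ for $i<N$. For each $1\le i\le N$, both $z_{i-1}$ and $z_i$ lie in the interior of one shell $L(a_j+k_i,b_j+k_i)$. The bound on $\operatorname{ht}(z_{i-1})$ forces $j\le m$. Hence
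$$\operatorname{ht}(z_{i-1}),\ \operatorname{ht}(z_i)\in[k_i,k_i+b].$$
It follows that $0<|k_{i+1}-k_i|\le b$ for $i<N$. By (1), consecutive terms of the monotone sequence $\tau_{k_i}\in[0,1)$ differ by at least $1/(4b)$. Thus $N\le4b$. Each step changes the height by at most $b$, so $\operatorname{ht}(z_N)\le b+4b^2\le5b^2$. This proves the claim.

Now apply the factors of $P_I$, or of $P_I^{-1}$, one at a time to a point of height at most $b_m$. By the claim, no factor with index greater than $5b_m^2$ moves the current point. So for every finite $I$,
$$P_I^{\pm1}=P_{I\cap[0,5b_m^2]}^{\pm1}\qquad\text{on }\{\operatorname{ht}\le b_m\}.$$
Height is bounded on compact sets. Hence, for every $I\subset\mathbb N$, the maps $P_{I\cap[0,n]}$ and their inverses are eventually independent of $n$ on each compact set. Their limits are mutually inverse homeomorphisms $P_I^{\pm1}$, supported in $U$. Identities between finite products pass to these limits.

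Let $I=\{k\in\mathbb N:\tau_k<1-\theta\}$ and $J=\mathbb N\setminus I$, and put $g=P_{\mathbb N}$. Then
$$g=P_IP_J .$$
The map $k\mapsto k+1$ adds $\theta$ to $\tau_k$ on $I$, and adds $\theta-1$ on $J$. It therefore preserves the order on each of these sets, so
$$P_{I+1}=tP_It^{-1},\qquad P_{J+1}=tP_Jt^{-1}.$$
Moreover $\mathbb N=\{0\}\sqcup(J+1)\sqcup(I+1)$, and on these three sets $\tau$ takes values in $\{0\}$, $(0,\theta)$ and $[\theta,1)$ respectively. Thus
$$g=F_0\,P_{J+1}P_{I+1}=f\,t\,P_JP_I\,t^{-1}=f\,(tP_I^{-1})\,g\,(tP_I^{-1})^{-1}.$$
That is, $f=[g,tP_I^{-1}]$. ∎

The next lemma is a version of the usual fragmentation into alternating annuli; compare [BDR]. Some care is needed because types cannot be cancelled.

**Lemma 3.2.** *A homeomorphism $f$ that is supported in $U$ and fixes $x$ is a product of two sparse homeomorphisms.*

*Proof.* We have $fU_0=U_0$, and the caps $fU_n$ form a neighbourhood basis of $x$. We make two observations.

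(i) *For each $a\ge1$ there is $c>a$ with $fU_c\subset\operatorname{int}U_a$ and $[U_a-fU_c]=(c-a)p$.*

Choose $c_0\geq1$ with $fU_{c_0}\subset\operatorname{int}U_a$, and put $s=[U_a-fU_{c_0}]$. Then $ap+s=[U_0-fU_{c_0}]=c_0p$. For $c=c_0+a$ we get $[U_a-fU_c]=s+ap=(c-a)p$.

(ii) *For each $d\ge1$ there is $b>d$ with $U_b\subset\operatorname{int}fU_d$ and $[fU_d-U_b]=(b-d)p$.*

Choose $b_0\geq1$ with $U_{b_0}\subset\operatorname{int}fU_d$, and put $s=[fU_d-U_{b_0}]$. Then $dp+s=b_0p$. For $b=b_0+d$ we get $[fU_d-U_b]=s+dp=(b-d)p$.

Start with $a_1=1$. Given $a_m$, choose $c_m$ by (i), then $d_m>5c_m^2$, then $b_m$ by (ii), and then $a_{m+1}>5b_m^2$. The shell $L(a_m,b_m)$ is divided into three shells in two ways:
$$L(a_m,c_m),\qquad L(c_m,d_m),\qquad L(d_m,b_m),$$
and
$$U_{a_m}-fU_{c_m},\qquad fL(c_m,d_m),\qquad fU_{d_m}-U_{b_m}.$$
Corresponding pieces have the same type. So the restriction of $f$ to $L(c_m,d_m)$ extends to a homeomorphism of $L(a_m,b_m)$ that fixes its boundary pointwise.

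These shells form a locally finite family, so the extensions together define a sparse homeomorphism $f_1$. The homeomorphism $f_1^{-1}f$ is supported in $L(0,c_1)\cup\bigcup_mL(d_m,c_{m+1})$. It is sparse because $d_m>5c_m^2$. ∎

**Proof of Theorem A.** We first show that every end $y$ has a cap $W$ around it such that each homeomorphism supported in $W$ is a product of two commutators.

If $Gy$ is finite, then $y$ is maximal and hence a sink. Choose $W$ inside the cap given by the definition of a sink, with $E(W)\cap Gy=\{y\}$. Homeomorphisms supported in $W$ fix $y$, so Lemmas 3.1 and 3.2 apply.

If $Gy$ is infinite, its set of accumulation points is nonempty, closed and invariant. This set contains a minimal set, and so contains a maximal end $x$. By hypothesis $x$ is a sink, and we use the notation above for it. Some homeomorphism $h$ sends $y$ into $E(U)\setminus\{x\}$, and thus to an end of some $L(0,b)$. Choose $W$ with $hW\subset L(0,b)$. Every homeomorphism supported in $W$ is then conjugate to a sparse one, so it is a commutator.

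By compactness, finitely many such caps $W_1,\dots,W_r$ cover $E$. Choose a compact essential subsurface $K$ containing the compact set $S\setminus\bigcup\operatorname{int}W_i$ and all the circles $\partial W_i$. Each component of $S\setminus K$ lies in some $W_i$. A homeomorphism fixing $K$ pointwise preserves these components, so it is a product of $r$ homeomorphisms supported in $W_1,\dots,W_r$ respectively. Hence commutator length is at most $2r$ on $\mathcal V_K$.

It follows that $[G,G]$ is open, and therefore closed. It has countable index because $G$ is separable.

The remaining argument is that of [FPR, Proposition 4.1], which follows [BHW]. A homogeneous quasimorphism $\phi$ is bounded on the subgroup $\mathcal V_K$, so it vanishes there. For $g\in G$ and $k\ge1$, the set $\{h:g^{-k}h^k\in\mathcal V_K\}$ is a neighbourhood of $g$ that does not depend on $\phi$. On it we have $|\phi(g)-\phi(h)|\le D(\phi)/k$. So $\phi$ is continuous. For such $g,h$ in $[G,G]$, Bavard duality gives $|\operatorname{scl}(g)-\operatorname{scl}(h)|\le1/(2k)$. ∎

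## 4. Recognizing sinks

**Lemma 4.1.** *Let $U$ be a cap around $x$. Put $B=S\setminus\operatorname{int}U$ and $\Omega=E(U)\setminus\{x\}$. Suppose $Q$ is a connected orientable surface with two boundary circles such that:*

- *(a) $[B]+[Q]=[B]$;*
- *(b) each of $\Omega$ and $Z=\mathbb N\times E(Q)$ is homeomorphic to a clopen subset of the other;*
- *(c) either $U$ and $Q$ are both planar, or $x$ and $Q$ are both nonplanar.*

*Then $x$ is a sink.*

*Proof.* We use Pełczyński's decomposition argument. Write $\Omega\cong Z\sqcup R$ and $Z\cong\Omega\sqcup R'$. Since $Z\cong Z\sqcup Z$, we have $\Omega\cong\Omega\sqcup Z$. Also
$$Z\cong\mathbb N\times Z\cong(\mathbb N\times\Omega)\sqcup(\mathbb N\times R')\cong\Omega\sqcup Z .$$
Hence $\Omega\cong Z$.

Let $Q^\infty$ be a one-sided infinite chain of copies of $Q$. Its end space is the compact space $Z\cup\{\infty\}$. The homeomorphism $\Omega\cong Z$ extends by $x\mapsto\infty$. By (c), this extension respects planarity, and $U$ and $Q^\infty$ have the same genus. So $U\cong Q^\infty$ by a homeomorphism taking $x$ to $\infty$.

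The shift of $Q^\infty$ now gives an embedding $t:U\to\operatorname{int}U$. The caps $t^nU$ form a neighbourhood basis of $x$, and $[U-tU]=[Q]$. By (a), $B\cong B\cup(U-tU)$, so $t$ extends to a homeomorphism of $S$. ∎

**Lemma 4.2.** *A stable maximal end $x$ with infinite orbit is a sink.*

*Proof.* Let $A$ be a neighbourhood as in the definition of stability. Every neighbourhood of every point of $Gx$ contains a clopen copy of $A$. The infinite minimal set $\overline{Gx}$ has no isolated points. Hence, for each $y\in Gx$, there is a sequence of disjoint clopen copies of $A$ that miss $y$ and converge to $y$.

Choose a cap $U$ around $x$ with $E(U)\subset A$, such that some $x'\in Gx$ lies outside $E(U)$. Let $Q$ have two boundary circles and end space $A$. If $x$ is planar, then so is every point of $A$, and we take $U$ and $Q$ planar. Thus (c) holds.

The copies of $A$ converging to $x$ give a clopen copy of $\mathbb N\times A$ in $\Omega$. Conversely, $\Omega$ is a countable disjoint union of clopen subsets of $A$. This gives (b).

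Shifting the copies of $A$ that converge to $x'$ shows that $E(B)\sqcup A\cong E(B)$. Either $Q$ is planar or $B$ has infinite genus, so (a) holds. ∎

Let $G_x$ be the stabilizer of $x$. Say that a subgroup $H\le G_x$ **contracts** a cap $U$ around $x$ if, for every cap $V$ around $x$, some homeomorphism with class in $H$ maps $U$ into $V$. The subgroups in the next proof are modelled on Mann and Rafi's treatment of ends of limit type [MR].

**Lemma 4.3.** *If $x$ is not a sink, then $G_x$ is the union of subgroups $G_1\le G_2\le\cdots$, none of which contracts any cap around $x$.*

*Proof.* If $G_x$ contracts no cap, take $G_n=G_x$. Otherwise let $G_x$ contract $U$. After shrinking $U$, we may assume it is planar if $x$ is. Exhaust $\Omega=E(U)\setminus\{x\}$ by compact open sets $A_1\subset A_2\subset\cdots$, and put $O_n=G\cdot A_n$.

We claim that $\Omega\not\subset O_n$ for every $n$. Suppose instead that $\Omega\subset O_n$. Choose a homeomorphism $g$ fixing $x$ with $gU\subset\operatorname{int}U$. Take $gU$ so small that the shell $Q=U-gU$ has $A_n\subset E(Q)$, and is nonplanar if $x$ is. We check the hypotheses of Lemma 4.1.

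Condition (c) holds by construction, and (a) holds because $gB=B\cup Q$. Since $G_x$ contracts $U$, there are disjoint clopen copies of $E(Q)$ in $\Omega$ converging to $x$. Their union is a clopen copy of $\mathbb N\times E(Q)$ in $\Omega$. Since $\Omega\subset O_n$, the space $\Omega$ is a countable disjoint union of compact open sets, each carried into $A_n\subset E(Q)$ by an element of $G$. So (b) holds. Then $x$ is a sink, which is a contradiction. This proves the claim.

Now put
$$C_n=E(U)\setminus O_n,\qquad G_n=\{g\in G_x:gC_n=C_n\}.$$
These subgroups increase, because $C_{n+1}=C_n\setminus O_{n+1}$ and $O_{n+1}$ is invariant.

If $g\in G_x$, the two sets $E(U)\setminus g^{\pm1}E(U)$ are compact subsets of $\Omega$, so they lie in some $A_n$. The symmetric difference of $E(U)$ and $gE(U)$ then lies in $O_n$, and so $g\in G_n$. Hence $\bigcup G_n=G_x$.

Finally, suppose that $G_n$ contracts a cap $U'$ around $x$. Choose $l\ge n$ with $E(U)\setminus E(U')\subset A_l$. Then $C_l\subset E(U')$, and $C_l$ is $G_n$-invariant. So $C_l$ lies in every neighbourhood of $x$. This means that $\Omega\subset O_l$, contrary to the claim. ∎

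## 5. Quasimorphisms with uniformly bounded defect

Let $Y_0$ be a compact sphere with five holes, and let $\Gamma$ be the mapping class group of its interior. The group $\Gamma$ acts transitively on the vertices of the curve graph $\mathcal C$ of $Y_0$. Fix a vertex $o$.

Bestvina and Fujiwara [BF] construct nontrivial counting quasimorphisms from this action. By construction they are bounded by the displacement of the base vertex. Homogenizing one of them, we fix once and for all a nonzero homogeneous quasimorphism $\psi:\Gamma\to\mathbb R$ with
$$|\psi(g)|\le d_{\mathcal C}(o,go).\tag{2}$$

By (2), $\psi$ vanishes on Dehn twists. These generate the pure subgroup of $\Gamma$, which has finite index. So the restriction of $\psi$ to the pure subgroup is nonzero and is not a homomorphism. By Bavard's formula for the defect, there is a commutator $w$ of two homeomorphisms of $Y_0$ fixing $\partial Y_0$ pointwise such that
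$$\psi(w)\ne0.$$

Call a compact five-holed sphere $Y$ in a surface *essential* if none of its boundary circles bounds a disc or a once-punctured disc. If $hY=Y$, then $\psi(h|_Y)$ is well defined, because $\psi$ is conjugation invariant.

**Proposition 5.1.** *There is an absolute constant $D_0$ with the following property. Let $Y$ be an essential five-holed sphere in an infinite-type surface $\Sigma$. Let $H\le\mathrm{Map}(\Sigma)$ be a subgroup such that $hY\cap Y\ne\emptyset$ for every homeomorphism $h$ with class in $H$. Then there is a homogeneous quasimorphism $\phi:H\to\mathbb R$ with $D(\phi)\le D_0$ such that $\phi(h)=\psi(h|_Y)$ whenever $hY=Y$.*

The proof follows the pattern of the Hull–Osin extension of quasicocycles [HO].

*Proof.* **Projections.** Let $\mathbf Y$ be the $H$-orbit of the isotopy class of $Y$. Two distinct members of $\mathbf Y$ cannot be made disjoint, by hypothesis. They cannot be nested either, since nested essential five-holed spheres are isotopic. So for distinct $X,W\in\mathbf Y$, the boundary of $X$ has a nonempty subsurface projection to the curve graph $\mathcal C(W)$.

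These projections satisfy the Bestvina–Bromberg–Fujiwara projection axioms with a constant independent of the surfaces. See [BBF, §5.1], together with [Ma] for Leininger's uniform version of the Behrstock inequality and [Do, §3.4] for infinite-type ambient surfaces.

By [BBFS, Theorem 4.1 and Lemma 4.13], they can be replaced by $H$-equivariant nonempty vertex sets $\pi_W(X)\subset\mathcal C(W)$ with the following properties. Here $\kappa>0$ is an absolute constant and $d_W(X,Z)=\operatorname{diam}(\pi_W(X)\cup\pi_W(Z))$.

- (P0) $\operatorname{diam}\pi_W(X)\le\kappa$.
- (P1) If $d_W(X,Z)>\kappa$, then $\pi_Z(X)=\pi_Z(W)$.
- (P2) For given $X,Z$, only finitely many $W$ satisfy $d_W(X,Z)>\kappa$.

**A function on each curve graph.** Let $A,B\subset\mathcal C$ be nonempty vertex sets of diameter at most $\kappa$. By (2), the nonempty set
$$T(A,B)=\{\psi(g^{-1}h):g,h\in\Gamma,\ go\in A,\ ho\in B\}$$
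has diameter at most $2\kappa+2D(\psi)$. Define $q(A,B)=0$ if $\operatorname{diam}(A\cup B)\le4\kappa$, and otherwise
$$q(A,B)=\tfrac12\big(\sup T(A,B)+\inf T(A,B)\big).$$
Then $q$ is antisymmetric and $\Gamma$-invariant. With $C=4\kappa+D(\psi)$, we have in both cases
$$|q(A,B)-\psi(g^{-1}h)|\le C\qquad(go\in A,\ ho\in B).\tag{3}$$
Consequently
$$|q(A_1,A_2)+q(A_2,A_3)+q(A_3,A_1)|\le4C.\tag{4}$$
By $\Gamma$-invariance, $q$ gives a function $q_W$ on such pairs of subsets of $\mathcal C(W)$, independent of the identification $W\cong Y_0$.

**The sum.** Identify $Y$ with $Y_0$. For $h\in H$ put $\rho_W(h)=\pi_W(hY)$ if $W\ne hY$, and $\rho_{hY}(h)=\{ho\}$. Define
$$c(g,h)=\sum_{W\in\mathbf Y}q_W\big(\rho_W(g),\rho_W(h)\big).$$
The sum is finite by (P2). The function $c$ is antisymmetric and invariant under left multiplication by $H$.

Fix $h_1,h_2,h_3\in H$ and put $X_i=h_iY$. We show that at most six $W$ contribute a nonzero amount to $c(h_1,h_2)+c(h_2,h_3)+c(h_3,h_1)$.

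Suppose $W\notin\{X_1,X_2,X_3\}$ contributes. The three sets $\pi_W(X_i)$ are then pairwise different, by antisymmetry, and some $d_W(X_i,X_j)$ exceeds $4\kappa$. By the triangle inequality, there is an index $i$ with $d_W(X_i,X_j)>2\kappa$ for both $j\ne i$.

Suppose two different such subsurfaces $W,W'$ have the same index, say $i=1$. If $d_W(X_1,W')>\kappa$, then (P1) and (P0) give $d_{W'}(X_1,W)\le\kappa$. So, after exchanging $W$ and $W'$ if necessary, $d_W(X_1,W')\le\kappa$. Then $d_W(X_j,W')>\kappa$ for $j=2,3$. By (P1),
$$\pi_{W'}(X_2)=\pi_{W'}(W)=\pi_{W'}(X_3),$$
so $W'$ does not contribute. This is a contradiction.

Thus at most three $W$ contribute besides $X_1,X_2,X_3$. By (4), $h\mapsto c(1,h)$ is a quasimorphism of defect at most $24C$. Its homogenization $\phi$ has defect at most $D_0=48C$.

If $hY=Y$, then only $W=Y$ contributes to $c(1,h^k)$. By (3), $|c(1,h^k)-k\psi(h|_Y)|\le C$ for all $k$. Hence $\phi(h)=\psi(h|_Y)$. ∎

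## 6. Proofs of Theorems B and C

**Proof of Theorem B.** Let $x$ be an end with finite orbit that is not a sink. Let $G_n$ be the subgroups given by Lemma 4.3.

**Step 1: five-holed spheres converging to $x$.** Punctures are sinks, so $x$ is nonplanar or is not isolated in $E$. We can therefore choose inductively a neighbourhood basis of caps around $x$,
$$U_1\supset V_1\supset U_2\supset V_2\supset\cdots,$$
each in the interior of the preceding one, such that:

- $S\setminus U_1$ is not a disc;
- no homeomorphism with class in $G_n$ maps $U_n$ into $V_n$;
- the shell $U_n-V_n$ has genus at least three or has at least six ends.

The type of this shell is a sum of three types, each having positive genus or at least two ends. Removing three corresponding *side caps* from the shell leaves a compact five-holed sphere $Y_n$ whose boundary includes $\partial U_n$ and $\partial V_n$.

Choose a point $*\in S\setminus U_1$ and put $\Sigma=S\setminus\{*\}$. Each $Y_n$ is essential in $\Sigma$. Let $H\le\mathrm{Map}(\Sigma)$ be the subgroup fixing the ends $*$ and $x$. By the Birman exact sequence (see the appendix of [Do]), the map $H\to G_x$ is onto and its kernel consists of point-pushing classes. Let $H_n\le H$ be the preimage of $G_n$. Then $H=\bigcup H_n$.

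**Step 2: $H_n$ does not displace $Y_n$.** Suppose $h$ has class in $H_n$ and $hY_n\cap Y_n=\emptyset$. Regard $h$ as a homeomorphism of $S$ fixing $*$ and $x$. The connected set $hY_n$ lies in one component of $S\setminus Y_n$. It contains a circle separating $*$ from $x$, so it does not lie in a side cap. Two cases remain.

If $hY_n\subset V_n$, then the connected set $S\setminus V_n$ contains $*$ and misses $\partial(hU_n)$. So it misses $hU_n$, and $hU_n\subset V_n$.

If $hY_n\subset S\setminus U_n$, then $U_n$ is a connected neighbourhood of $x$ missing $\partial(hV_n)$. So $U_n\subset hV_n$, and $h^{-1}U_n\subset V_n$.

Both cases contradict the choice of $V_n$. Proposition 5.1 therefore applies to $(Y_n,H_n)$ and gives $\phi_n:H_n\to\mathbb R$ of defect at most $D_0$. Extend $\phi_n$ to a function on $H$ by zero.

**Step 3: a quasimorphism on $G$.** Let $\mathcal U$ be a nonprincipal ultrafilter on the positive integers. Let $\lambda$ be any linear functional on the space of *all* real sequences that agrees with $\lim_{\mathcal U}$ on bounded sequences. Define
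$$\tilde\varphi(h)=\lambda\big((\phi_n(h))_n\big),\qquad h\in H.$$
Any two elements of $H$ lie in $H_n$ for all large $n$. So $\tilde\varphi$ is a homogeneous quasimorphism of defect at most $D_0$.

If $h$ is the identity near $x$, then $\phi_n(h)=0$ for large $n$, and so $\tilde\varphi(h)=0$. In particular $\tilde\varphi$ vanishes on the point-pushing subgroup. A homogeneous quasimorphism that vanishes on a normal subgroup $N$ is constant on its cosets, because $(hu)^k\in h^kN$ for $u\in N$. Hence $\tilde\varphi$ descends to $\varphi:G_x\to\mathbb R$. The function $\varphi$ also vanishes on homeomorphisms that are the identity near $x$, since a compactly supported isotopy makes them fix $*$.

For each $y$ in the finite set $Gx$, choose $s_y\in G$ with $s_yx=y$, taking $s_x=1$. The transfer
$$g\longmapsto\sum_{y\in Gx}\varphi\big(s_{gy}^{-1}\,g\,s_y\big)$$
is a quasimorphism on $G$ of defect at most $|Gx|D_0$. Let $\Phi_\lambda$ be its homogenization divided by $\psi(w)$. The defect of $\Phi_\lambda$ is bounded independently of $\lambda$.

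Let $w_n$ be a copy of $w$ supported in $Y_n$. For an integer sequence $k=(k_n)$, put
$$f_k=\prod_nw_n^{k_n}.$$
The map $k\mapsto f_k$ is a homomorphism. The $Y_n$ are disjoint and locally finite, and $w$ is a commutator in $Y_0$. So $f_k$ is a single commutator whenever $k$ takes values in $\{0,1\}$.

Each $f_k$ fixes all ends and is the identity near every end other than $x$. So only the term $y=x$ contributes to the transfer of $f_k$. Also $\phi_n(f_k)=k_n\psi(w)$ for all large $n$. Since $\lambda$ is linear, homogenization does not change the resulting value, and
$$\Phi_\lambda(f_k)=\lambda(k).\tag{5}$$

**Step 4: the three conclusions.**

(1) Let $u_N=\prod_{n\ge N}w_n$. This is a commutator with $\Phi_\lambda(u_N)=1$, so $D(\Phi_\lambda)>0$. Since $u_N\to1$, the quasimorphism $\Phi_\lambda$ is discontinuous.

Given $g\in[G,G]$ and $K$, choose $N$ with $u_N\in\mathcal V_K$. The elements $gu_N^j$ lie in $[G,G]\cap g\mathcal V_K$, and
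$$\operatorname{scl}(gu_N^j)\ge\frac{\Phi_\lambda(g)+j-D(\Phi_\lambda)}{2D(\Phi_\lambda)}\longrightarrow\infty\qquad(j\to\infty).$$

(2) A bounded integer sequence $k$ is a finite integer combination of $\{0,1\}$-valued sequences, so $f_k\in[G,G]$. If $k$ is unbounded, then $\lambda(k)$ can be prescribed arbitrarily while $D(\Phi_\lambda)$ stays bounded. By (5) and Bavard duality, $f_k\notin[G,G]$. But $f_k$ is the limit of its finite subproducts, which lie in $[G,G]$. So $[G,G]$ is not closed.

We have also shown that the group of integer sequences modulo bounded ones embeds in $H_1(G)$. This group is torsion-free, divisible and of cardinality $\mathfrak c$. It is therefore isomorphic to $\bigoplus_{\mathfrak c}\mathbb Q$.

(3) There are $2^{\mathfrak c}$ nonprincipal ultrafilters. Choose one functional $\lambda$ for each. Given distinct $\mathcal U_1,\dots,\mathcal U_r$, choose pairwise disjoint sets $A_i\in\mathcal U_i$. By (5), $\Phi_{\lambda_j}$ takes the value $\delta_{ij}$ on the commutator $\prod_{n\in A_i}w_n$. So these quasimorphisms are linearly independent modulo homomorphisms. The dimension is at most $2^{\mathfrak c}$ because $|G|=\mathfrak c$. ∎

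**Proof of Theorem C.** Suppose (1) holds. By $(*)$ and Lemma 4.2, every maximal end is a sink, so Theorem A gives (2)–(7). If (1) fails, Theorem B shows that each of (2)–(7) fails. ∎

## 7. Proofs of the corollaries

**Proof of Corollary D.** Put $P=\mathrm{PMap}(S)$. Apply Lemma 4.1 to a cap $U$ with exactly one end, taking $Q$ to be a torus with two holes. Condition (a) holds because $n\ge2$. So every end is a sink, and $t$ can be chosen to fix all ends. The commutators in Lemma 3.1 then have entries in $P$. The proof of Theorem A therefore gives $\mathcal V_K\subset[P,P]$ for some $K$.

Let $M$ be the group of compactly supported mapping classes. It is perfect, because mapping class groups of compact surfaces of genus at least three are perfect [FM, §5.1]. Hence
$$\overline M\subset M\,\mathcal V_K\subset[P,P].$$
Aramayona, Patel and Vlamis [APV] proved that $P/\overline M\cong\mathbb Z^{n-1}$, generated by handle shifts. Thus $[P,P]=\overline M$ and $H_1(P)\cong\mathbb Z^{n-1}$.

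Recording the net genus moved towards each end identifies $P/\overline M$ with $\Lambda=\{v\in\mathbb Z^n:\sum v_i=0\}$. We obtain an exact sequence
$$1\to\Lambda\to G/\overline M\to\mathrm{Sym}(n)\to1,$$
in which $\mathrm{Sym}(n)$ permutes the coordinates. Also $H_1(G)=H_1(G/\overline M)$.

For $n=2$, the group $G/\overline M$ is an extension of $\mathbb Z/2$ by $\mathbb Z$ with the sign action. It is therefore infinite dihedral, with abelianization $(\mathbb Z/2)^2$.

For $n\ge3$, the generators $e_i-e_j$ of $\Lambda$ are all conjugate. The relation $e_1-e_3=(e_1-e_2)+(e_2-e_3)$ shows that their common class in $H_1$ is zero. So $H_1(G)=H_1(\mathrm{Sym}(n))=\mathbb Z/2$. ∎

**Proof of Corollary E.** All ends are planar, and ends of equal Cantor–Bendixson rank lie in the same orbit. So the ends with finite orbit are the $n$ ends of rank $\alpha$.

Suppose one of them, $x$, is a sink. Put $Q=U-tU$ and $B=S\setminus\operatorname{int}U$. Then $E(U)\setminus\{x\}\cong\mathbb N\times E(Q)$. Hence $\alpha=\beta+1$, where $\beta$ is the largest rank occurring in $E(Q)$. Since $E(B)\cong E(B)\sqcup E(Q)$, the compact set $E(B)$ has infinitely many points of rank $\beta$. It therefore has a point of rank $\alpha$, and $n\ge2$.

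Conversely, let $\alpha=\beta+1$ and $n\ge2$. Take a planar cap $U$ whose only end of rank $\alpha$ is $x$, and a planar $Q$ with $E(Q)\cong\omega^\beta+1$. The classification of countable compact spaces gives $E(U)\setminus\{x\}\cong\mathbb N\times E(Q)$ and $E(B)\sqcup E(Q)\cong E(B)$. By Lemma 4.1, $x$ is a sink. ∎

**Proof of Corollary F.** If the end of the Loch Ness monster were a sink, the surface would be exhausted by the homeomorphic compact subsurfaces $t^k(S\setminus\operatorname{int}U)$. It would then have finite genus, which is false. The non-isolated end of the flute is not a sink, by Corollary E with $\alpha=n=1$. So Theorem B applies to both surfaces. Finally, the space of homogeneous quasimorphisms modulo homomorphisms embeds in $H_b^2(G;\mathbb R)$. ∎
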